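\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\veff{v^{\mathrm{eff}}}
\def\Dd{\mathcal{D}_{\mathrm{density}}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the hydrodynamic limit for the box-ball system]{A short proof of the generalized hydrodynamic limit for the box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the generalized hydrodynamic limit of Croydon and Sasada for the box-ball system. Solitons of equal size keep their order on a scale where they move at constant speed, and the matrix of phase shifts is positive definite. These two facts bound the error in the integrated soliton densities, at all times, by a constant multiple of the sum of the initial error and the lattice spacing. The bound is deterministic and requires no smallness condition. No inverse scattering map for the discrete system is needed, and the linear motion of solitons is derived directly from the definitions.
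\end{abstract}

\maketitle

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} is a cellular automaton whose configurations split into solitons of integer sizes. Croydon and Sasada \cite{CS} proved that, under Euler scaling, the densities of these solitons follow a closed system of conservation laws, of the type predicted by generalized hydrodynamics (see also \cite{KMP}). They encode a configuration by the slot decomposition of Ferrari, Nguyen, Rolla and Wang \cite{FNRW}, which linearizes the dynamics, and show that both the encoding and its inverse converge to continuous counterparts. Here we prove the same theorem by a shorter route, in which the passage to the limit is a single estimate on a quadratic form. Only calculus and linear algebra are assumed. In particular, no result of \cite{CS} or \cite{FNRW} is used.

We begin with the model. A configuration is an element $\eta$ of $\{0,1\}^{\N}$, where $\N:=\{1,2,\dots\}$, and is always extended by $\eta(x):=0$ for $x\leq 0$. We call a site $x$ a ball if $\eta(x)=1$, and a hole otherwise. One time step $\eta\mapsto T\eta$ is defined through a carrier $W$, with $W(0):=0$ and, for $x\in\N$,
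\begin{equation}\label{dyn}
\begin{aligned}
W(x)&:=\max\{W(x-1)+2\eta(x)-1,\,0\},\\
T\eta(x)&:=\min\{1-\eta(x),\,W(x-1)\}.
\end{aligned}
\end{equation}
As in \cite{CKST}, let $S:\Z\to\Z$ be the path with $S(0)=0$ and $S(x)-S(x-1)=1-2\eta(x)$. A site $x$ is a \emph{record} if $S(x)>S(y)$ for all $y<x$. We write $\Omega$ for the set of configurations for which $S$ is unbounded above.

For $\eta\in\Omega$, solitons are identified by the Takahashi--Satsuma algorithm, in the form used in \cite{CS}. Call the word lying strictly between two consecutive records a \emph{block}. In a block, find the left-most run (maximal string of equal letters) that is no longer than the next run. If its length is $j$, then this run and the next $j$ letters form a \emph{soliton of size $j$}. Delete these $2j$ letters and repeat. The word always has as many $0$s as $1$s, so its run lengths cannot be strictly decreasing, and the procedure exhausts the block. A soliton is regarded as a set of $2j$ sites of the original configuration, and it \emph{starts} at the smallest of them.

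Fix $I\in\N$, and let $\Omega_I$ consist of those $\eta\in\Omega$ with no soliton of size greater than $I$. Let $\sigma_i(x,k)$ be $1$ if a size $i$ soliton of $T^k\eta$ starts at $x$, and $0$ otherwise. (We check below that $T$ preserves $\Omega_I$.) The empirical measures of interest are
\[\pi_i^{N,t}:=\frac1N\sum_{x\in\N}\sigma_i(x,\lfloor Nt\rfloor)\,\delta_{x/N},\qquad i=1,\dots,I,\quad t\in\R_+:=[0,\infty).\]

Interactions enter the limit through the $I\times I$ matrix of phase shifts
\[K_{ij}:=2(i\wedge j).\]
For $\rho\in\R_+^I$ with $(K\rho)_I=\sum_j2j\rho_j<1$, the effective speeds $\veff(\rho)$ are the unique solution $v\in\R^I$ (see Lemma \ref{speedlem}) of
\begin{equation}\label{speed}
v_i=i-\sum_{j=1}^IK_{ij}\rho_j(v_j-v_i),\qquad i=1,\dots,I.
\end{equation}
Let $\Dd$ be the set of $\rho:\R_+\to\R_+^I$ whose extension by zero to $\R$ is $C^1$, and which satisfy
\begin{equation}\label{cond1}
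(K\rho(u))_I<1\quad\text{for all }u,
\end{equation}
\begin{equation}\label{cond2}
\sum_{i=1}^Ii\sup_u\frac{\rho_i(u)}{1-(K\rho(u))_i}<\frac12.
\end{equation}
Writing $C_0(\R_+,\R)$ for the continuous functions of compact support on $\R_+$, we can now state the main theorem of Croydon and Sasada.

\begin{thm}[{\cite[Theorem 1.1]{CS}}]\label{main}
Let $\rho^0\in\Dd$. The system
\begin{equation}\label{pde}
\partial_t\rho_i=-\partial_u\left(\veff_i(\rho)\rho_i\right),\qquad\rho_i(\cdot,0)=\rho_i^0,\qquad i=1,\dots,I,
\end{equation}
has exactly one solution $\rho\in C^1(\R_+^2,\R_+)^I$ such that $\rho(\cdot,t)\in\Dd$ for all $t\geq0$. For $N\in\N$, let $\eta$ have a law $\mathbf{P}_N$ supported on $\Omega_I$, and consider the statement that
\begin{equation}\label{conv}
\lim_{N\to\infty}\mathbf{P}_N\left(\max_{i\leq I}\left|\int_{\R_+}F_i\,d\pi_i^{N,t}-\int_{\R_+}F_i(u)\rho_i(u,t)\,du\right|>\varepsilon\right)=0
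\end{equation}
for all $\varepsilon>0$ and $(F_i)_{i=1}^I\in C_0(\R_+,\R)^I$. If this holds for $t=0$, then it holds for every $t>0$.
\end{thm}

We deduce Theorem \ref{main} from two further results. The first concerns the integrated densities
\[\psi_i^N(u,t):=\pi_i^{N,t}\left((-\infty,u]\right),\qquad (u,t)\in\R\times\R_+.\]
Given $\psi^0:\R\to\R_+^I$, put $\phi_i(u):=u-(K\psi^0(u))_i$. Let $\mathcal{F}$ be the set of $\psi^0$ whose components are continuous, non-decreasing and zero on $(-\infty,0]$, and for which $\phi_I$ is an increasing homeomorphism of $\R$. Since $\phi_i-\phi_I$ is then non-negative and non-decreasing, every $\phi_i$ is such a homeomorphism. Hence
\[\bar\psi_i:=\psi_i^0\circ\phi_i^{-1}\]
is continuous, non-decreasing and zero on $(-\infty,0]$. We define the limit $\psi=\psi(u,t)\in\R^I$ separately at each space-time point, by the $I$ equations
\begin{equation}\label{flow}
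\psi_i=\bar\psi_i(z_i),\qquad\text{where }z_i:=u-it-(K\psi)_i.
\end{equation}
These have a unique solution, see Lemma \ref{flowlem}. Throughout, $\|\cdot\|$ is the maximum norm on $\R^I$.

\begin{thm}\label{bound}
Let $\psi^0\in\mathcal{F}$, $u_0>0$ and $u_1:=\phi_I^{-1}(u_0)$. For every $\eta\in\Omega_I$ and $N\in\N$,
\[\sup_{t\geq0,\;u\leq u_0}\left\|\psi^N(u,t)-\psi(u,t)\right\|\leq I(I+1)^2\left(\sup_{u\leq u_1}\left\|\psi^N(u,0)-\psi^0(u)\right\|+\frac1N\right).\]
\end{thm}

\begin{rem}
The flow denoted by $\Upsilon^{-1}\circ\theta_t\circ\Upsilon$ in \cite{CS} solves \eqref{flow} by its definition. Thus Theorem \ref{bound} contains the limit theorem for integrated densities, \cite[Theorem 1.3]{CS}. It also supplies a rate, is uniform in time, and removes the analogue of \eqref{cond2} assumed there.
\end{rem}

The second result identifies the limit for smooth data.

\begin{thm}[{cf.\ \cite[Theorem 1.5]{CS}}]\label{pdethm}
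Let $\rho^0\in\Dd$ and $\psi^0(u):=\int_0^{u\vee0}\rho^0(y)\,dy$. Then $\psi^0\in\mathcal{F}$. If $\psi$ is given by \eqref{flow}, then $\rho:=\partial_u\psi$ is the unique solution of \eqref{pde} in the class described in Theorem \ref{main}.
\end{thm}

We next relate the argument to earlier work, starting on the discrete side. The linear motion of solitons (Proposition \ref{linear}) is a theorem of \cite{FNRW}. The closest proof to ours is that of Mucciconi, Sasada, Sasamoto and Suda \cite{MSSS}, who label sites by means of a carrier with numbered seats (see also \cite{Suda}). The `rank' used below is another description of their seat number. From them we take the idea of counting solitons as a difference between consecutive labels, once with balls and once with holes. The reason that $T$ preserves the ranks of holes other than records is the observation, central to the paper of Kakei, Nimmo, Tsujimoto and Willox \cite{KNTW}, that the $10$-arcs of $\eta$ are the $01$-arcs of $T\eta$. The economy here comes from reading ranks directly off the path $S$, after which one induction gives all that is needed about the Takahashi--Satsuma algorithm.

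On the continuous side, the change of scale $\phi_i$ and the recursion \eqref{rec} are from \cite{CS}, and Lemma \ref{equiv} is a version of the chain rule computation in \cite[Section 6.2]{CS}. For general integrable systems, this change of scale goes back to Doyon, Spohn and Yoshimura \cite{DSY}. The pointwise equation \eqref{flow} is the fixed-point problem of H\"ubner and Doyon \cite{HD}, who solve it by contraction under a smallness condition similar to \eqref{cond2}. Aggarwal and Nicoletti \cite{AN} use a microscopic analogue of that contraction to obtain the hydrodynamic limit of the Toda lattice at small density. We use positive definiteness instead, in the spirit of the convexity arguments for Bethe-type equations in \cite{YY,DHY}.

The step that appears to be new is to combine this positivity with an ordering inequality for the discrete system (Corollary \ref{order}). Because of it, a configuration never has to be recovered from its scattering data. We therefore do without the reconstruction algorithm and the bijectivity of the slot decomposition \cite[Section 2.2]{CS}, as well as both limit theorems for the scattering maps \cite[Section 4]{CS}. The same positivity replaces the determinant computation of \cite[Section 5]{CS}, and one application of the implicit function theorem replaces the regularity theory of \cite[Section 6.1]{CS}.

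The ordering inequality is proved in Section \ref{discsec}, and \eqref{flow} is solved in Section \ref{contsec}. Theorem \ref{bound} follows in Section \ref{boundsec}. Section \ref{speedsec} shows that the effective speeds are well-defined, and Section \ref{pdesec} contains the proofs of Theorems \ref{pdethm} and \ref{main}.

\section{Discrete ranks and soliton dynamics}\label{discsec}

In this section, we attach a rank to each site, express the soliton decomposition in terms of ranks, and follow the ranks through one time step. Throughout, $\eta\in\Omega$.

\subsection{Ranks and soliton decomposition}

For $x\in\Z$, read the sequence $S(x-1),S(x-2),\dots$. The \emph{rank} $r(x)$ is the number of distinct values seen before the value $S(x)$ first appears. Since $S$ has steps $\pm1$ and $S(y)=y$ for $y\leq0$, we have $r(x)=\infty$ exactly when $x$ is a record. See Figure \ref{fig} for an example. For $i\in\N$, let $B_i(x)$ and $H_i(x)$ be the numbers of balls and of holes, respectively, in $(-\infty,x]$ that have rank at most $i$.

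\begin{lem}\label{ranks}
(a) From left to right, the sites of a size $j$ soliton have ranks $1,\dots,j,1,\dots,j$.\\
(b) If $x_1<x_2$ are successive sites of one soliton, then every site strictly between them belongs to a soliton of size less than $r(x_1)$.\\
(c) If $r(x)\geq i$, then $B_i(x)-H_i(x)=i\eta(x)$.
\end{lem}

\begin{proof}
Ranks and solitons up to a record do not depend on the configuration to its right. We may thus assume there are finitely many solitons, and use induction on their number. If there are none, the claims are trivial.

Otherwise, let $\gamma$ be the first soliton deleted from the left-most non-empty block. It occupies an interval $\{y+1,\dots,y+2j\}$, on which $\eta$ reads $b^ja^j$, where $\{a,b\}=\{0,1\}$ and powers denote repetition. The run ending at $y$ is longer than $j$, because it is either the infinite initial run of $0$s, or a run that the algorithm passed over. So $\eta$ reads
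\[a^{j+1}\,b^j\,a^j\qquad\text{on }\{y-j,\dots,y+2j\}.\]
In particular, $r(y)>j$. Between $y-j$ and $y+2j$, the path $S$ makes three monotone crossings of the same $j+1$ levels. For $1\leq m\leq j$, the last earlier visits to the levels $S(y+m)$ and $S(y+j+m)$ are at $y-m$ and $y+j-m$, respectively. Hence $r(y+m)=r(y+j+m)=m$, which is (a) for $\gamma$.

Now delete $\gamma$ and close the gap. The three crossings are replaced by one. When the path is read backwards from any remaining site, this does not alter the order in which values first appear. So the remaining sites keep their ranks. In particular the records are the same, and the solitons of the shortened configuration are the solitons of $\eta$ other than $\gamma$. The inductive hypothesis thus gives (a).

It also gives (b), except for the sites of $\gamma$ when $\gamma$ lies between $x_1$ and $x_2$. In that case $x_1\leq y<x_2$, so $r(y)\leq r(x_1)$ by (a) and (b) for the shortened configuration. Therefore $j<r(y)\leq r(x_1)$, as required.

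Finally, $\gamma$ contains equally many balls and holes of each rank, so the inductive hypothesis gives (c) for $x\notin\gamma$. If $x\in\gamma$ and $r(x)\geq i$, then $i\leq j<r(y)$, and so $B_i-H_i$ equals $ia$ at $y$. The first $i$ sites of $b^j$ move this difference to $ib$, where it stays for the rest of that half of $\gamma$. The first $i$ sites of $a^j$ return it to $ia$, where it stays for the rest of $\gamma$. This proves (c) on $\gamma$.
\end{proof}

\begin{figure}[t]
\[\begin{array}{r|cccccccccccc}
x&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline\hline
\eta(x)&1&1&1&0&0&\mathbf{1}&\mathbf{0}&0&0&0&0&0\\
r(x)&1&2&3&1&2&1&1&3&\infty&\infty&\infty&\infty\\
\xi_1(x)&1&1&2&3&3&4&4&4&5&6&7&8\\ \hline
T\eta(x)&0&0&0&1&1&\mathbf{0}&\mathbf{1}&1&0&0&0&0\\
r'(x)&\infty&\infty&\infty&1&2&1&1&3&1&2&3&\infty\\
\xi_1'(x)&1&2&3&4&4&5&5&5&6&6&7&8
\end{array}\]
\caption{Ranks before and after one time step, for a size $3$ soliton passing a size $1$ soliton (bold). The effective position of the latter moves from $4$ to $5$.}\label{fig}
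\end{figure}

The scale appropriate to size $i$ solitons is
\[\xi_i(x):=x-B_i(x-1)-H_i(x-1).\]
Since $\xi_i(x+1)-\xi_i(x)=\mathbf{1}_{\{r(x)>i\}}$ and there are records arbitrarily far in both directions, $\xi_i$ is non-decreasing and has finite level sets. By Lemma \ref{ranks}(a,b), successive sites $x_1<x_2$ of a soliton satisfy
\begin{equation}\label{flat}
\xi_i(x_1)=\xi_i(x_2)\qquad\text{whenever }r(x_1)\leq i.
\end{equation}
Thus $\xi_i$ is constant on each size $i$ soliton, and we call its value the \emph{effective position} of that soliton. Let $\zeta_i(m)$ be the number of size $i$ solitons with effective position $m\in\Z$. For both $a=0$ and $a=1$, we have
\begin{equation}\label{count}
\zeta_i(m)=\sum_{x:\;\eta(x)=a,\;\xi_i(x)=m}\left(\mathbf{1}_{\{r(x)=i\}}-\mathbf{1}_{\{r(x)=i+1\}}\right).
\end{equation}
Indeed, a size $i$ soliton with effective position $m$ contributes $1$ to the sum, and records and smaller solitons contribute nothing. In a larger soliton, the two sites with letter $a$ and ranks $i$ and $i+1$ are successive, so their contributions cancel by \eqref{flat}.

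\subsection{Linear motion of solitons}

In this subsection, a prime marks a quantity computed from $T\eta$.

\begin{prop}[{cf.\ \cite{FNRW,MSSS}}]\label{linear}
It holds that $T\eta\in\Omega$, and $\zeta_i'(m+i)=\zeta_i(m)$ for all $i\in\N$ and $m\in\Z$. In particular, $T(\Omega_I)\subseteq\Omega_I$.
\end{prop}

\begin{proof}
From \eqref{dyn}, induction on $x\geq0$ gives $W(x)=\max_{y\leq x}S(y)-S(x)$ and $S'(x)=S(x)+2W(x)$. The second identity shows that $T\eta\in\Omega$. The first shows that $T\eta=0$ at the records of $\eta$, and $T\eta=1-\eta$ elsewhere. So the balls of $T\eta$ are exactly the holes of $\eta$ of finite rank.

Let $x$ be such a site, and let $y<x$ be the last earlier site with $S(y)=S(x)$. As $S(x-1)<S(x)$, the path stays below $S(y)$ strictly between $y$ and $x$, and so $(y,x]$ contains no record. The increments of $S'$ along $[y,x]$ are therefore the negatives of those of $S$, which gives
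\[r'(x)=r(x).\]
As this holds for every ball of $T\eta$, the functions $B_i'$ and $H_i$ coincide.

Suppose in addition that $r(x)\geq i$. The site $x$ contributes equally to $B_i+H_i$ and to $B_i'+H_i'$, so
\begin{align*}
\xi_i'(x)-\xi_i(x)&=B_i(x)+H_i(x)-B_i'(x)-H_i'(x)\\
&=\left(B_i(x)-H_i(x)\right)+\left(B_i'(x)-H_i'(x)\right)=0+i,
\end{align*}
where the last step is Lemma \ref{ranks}(c) for $\eta$ and for $T\eta$. Hence the sum \eqref{count} for $\zeta_i(m)$ with $a=0$ has the same non-zero terms as the sum for $\zeta_i'(m+i)$ with $a=1$.
\end{proof}

\subsection{Ordering inequality}

In analogy with \eqref{flow}, set
\[z_i^N(u,t):=u-it-(K\psi^N(u,t))_i.\]
The next result says that, up to an error of order $1/N$, the quantities $\psi_i^N$ and $z_i^N$ order the points of space-time in the same way. It is the only property of the dynamics used in the rest of the article.

\begin{cor}\label{order}
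Let $\eta\in\Omega_I$, $N\in\N$ and $i\leq I$. For all $p,q\in\R\times\R_+$,
\[\psi_i^N(p)>\psi_i^N(q)\quad\Longrightarrow\quad z_i^N(p)\geq z_i^N(q)-\frac{(I+1)^2}{N}.\]
\end{cor}

\begin{proof}
For $p=(u,t)$, put $x:=\lfloor Nu\rfloor$, $k:=\lfloor Nt\rfloor$ and $Z(p):=\xi_i(x)-ik$, with $\xi_i$ computed from $T^k\eta$. By Lemma \ref{ranks}(a), $N(K\psi^N(p))_i$ counts the sites of rank at most $i$ in those solitons of $T^k\eta$ that start at or before $x$. These include all $x-\xi_i(x)$ sites of rank at most $i$ to the left of $x$. Each of the others belongs to a soliton that starts at or before $x$ and ends at or after $x$. Of any two such solitons, one starts between successive sites of the other, and so is strictly smaller by Lemma \ref{ranks}(a,b). Together they thus have at most $\sum_{j\leq I}2j=I(I+1)$ sites. Allowing for the rounding of $Nu$ and $Nt$, we obtain
\begin{equation}\label{approx}
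-1\leq Z(p)-Nz_i^N(p)\leq I(I+1)+I.
\end{equation}

Number the size $i$ solitons by their starting sites, from left to right, and let $m_1\leq m_2\leq\cdots$ be their effective positions at time $0$. By Proposition \ref{linear} and the monotonicity of $\xi_i$, the $n$th size $i$ soliton of $T^k\eta$ has effective position $m_n+ik$. Now suppose $n:=N\psi_i^N(p)>N\psi_i^N(q)$. At the time corresponding to $p$, the $n$th soliton starts at or before the site corresponding to $p$. At the time corresponding to $q$, it starts after the site corresponding to $q$. Hence $Z(p)\geq m_n\geq Z(q)$, and applying \eqref{approx} at $p$ and at $q$ gives the result.
\end{proof}

\section{Continuous soliton dynamics}\label{contsec}

We now solve \eqref{flow}, by reducing it to a monotone equation in one real variable.

\begin{lem}\label{flowlem}
Let $\psi^0\in\mathcal{F}$.\\
(a) For each $(u,t)\in\R^2$, the system \eqref{flow} has exactly one solution $\psi(u,t)$. Moreover, $\psi(\cdot,0)=\psi^0$, and $\psi(\cdot,t)\in\mathcal{F}$ for all $t\geq0$.\\
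(b) If $\psi^0$ is $C^2$ and $d\phi_I/du>0$ on $\R$, then $\psi$ is $C^2$ on $\R^2$, and $\partial_uz_i>0$ for all $i$.
\end{lem}

\begin{proof}
(a) Put $z_0:=u$, so that $z_i=u-it-\sum_j2(i\wedge j)\psi_j$ for $i=0$ as well. Taking differences of these formulae shows that \eqref{flow} is equivalent to $\psi_i=\bar\psi_i(z_i)$ together with
\begin{equation}\label{rec}
z_i=z_I+(I-i)t+\sum_{j>i}2(j-i)\bar\psi_j(z_j),\qquad i=I-1,\dots,0.
\end{equation}
Fix $t$, and treat $s:=z_I$ as a free parameter. Then \eqref{rec} determines $z_{I-1},\dots,z_0$ in turn. Inductively, each $z_i-s$ is a continuous non-decreasing function of $s$, so each map $s\mapsto z_i$ is an increasing homeomorphism of $\R$. Thus exactly one $s$ gives $z_0=u$, which proves existence and uniqueness.

It also follows that each $z_i(\cdot,t)$ is an increasing homeomorphism of $\R$, and hence that $\psi_i(\cdot,t)$ is continuous and non-decreasing. The vector $\psi^0(u)$ solves \eqref{flow} when $t=0$, and the zero vector solves it when $u\leq0\leq t$. By uniqueness, this gives the remaining claims.

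(b) As $d\phi_i/du\geq d\phi_I/du>0$, each $\bar\psi_i$ is $C^2$. By \eqref{rec}, each $z_i$ is then a $C^2$ function of $(s,t)$ with $\partial_sz_i\geq1$. The implicit function theorem, applied to $z_0=u$, shows that $s$ is a $C^2$ function of $(u,t)$ with $\partial_us>0$. Both claims follow by composition.
\end{proof}

\section{Error bound for integrated densities}\label{boundsec}

The comparison of the discrete and continuous systems rests on the positive definiteness of $K$. For $w\in\R^I$, put $s_l:=\sum_{j\geq l}w_j$, with $s_{I+1}:=0$. Since $i\wedge j=\sum_{l=1}^I\mathbf{1}_{\{l\leq i\}}\mathbf{1}_{\{l\leq j\}}$ and $w_i^2=(s_i-s_{i+1})^2\leq2s_i^2+2s_{i+1}^2$, we have
\begin{equation}\label{pos}
w\cdot Kw=2\sum_{l=1}^Is_l^2\geq\|w\|^2.
\end{equation}
We also have $\|Kw\|\leq I(I+1)\|w\|$, by summing the rows of $K$.

\begin{proof}[Proof of Theorem \ref{bound}]
Set
\[\delta:=\sup_{u\leq u_1}\left\|\psi^N(u,0)-\psi^0(u)\right\|,\qquad\Delta:=(I+1)^2\left(\delta+\frac1N\right).\]
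Fix $p=(u,t)$ with $u\leq u_0$ and $t\geq0$, and let $e:=\psi^N(p)-\psi(p)$. We claim that
\begin{equation}\label{claim}
e_i(Ke)_i\leq\Delta\|e\|,\qquad i=1,\dots,I.
\end{equation}
Summing over $i$ and using \eqref{pos} then gives $\|e\|\leq I\Delta$, which is the theorem.

To prove \eqref{claim}, fix $i$, and let $y:=\phi_i^{-1}(z_i(p))$ and $q:=(y,0)$. Then $z_i(q)=z_i(p)$, and so $\psi_i(q)=\psi_i(p)$ by \eqref{flow}. Moreover, $\phi_I(y)\leq\phi_i(y)=z_i(p)\leq u_0$, so that $y\leq u_1$. The vector $d:=\psi^N(q)-\psi(q)$ therefore satisfies $\|d\|\leq\delta$, and
\[\psi_i^N(p)-\psi_i^N(q)=e_i-d_i,\qquad z_i^N(p)-z_i^N(q)=(Kd)_i-(Ke)_i.\]
If $e_i>\delta$, the first difference is positive, and Corollary \ref{order} yields
\[(Ke)_i\leq(Kd)_i+\frac{(I+1)^2}{N}\leq\Delta.\]
If $e_i<-\delta$, then exchanging $p$ and $q$ yields $(Ke)_i\geq-\Delta$. If $|e_i|\leq\delta$, then $e_i(Ke)_i\leq\delta I(I+1)\|e\|$. In each case \eqref{claim} holds.
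\end{proof}

\section{Existence of effective speeds}\label{speedsec}

The inequality \eqref{pos} also shows that the effective speeds are well-defined. We rewrite \eqref{speed} as
\begin{equation}\label{speed2}
\left(1-(K\rho)_i\right)v_i+\sum_{j=1}^IK_{ij}\rho_jv_j=i,\qquad i=1,\dots,I.
\end{equation}

\begin{lem}\label{speedlem}
For $\rho\in\R_+^I$ with $(K\rho)_I<1$, the system \eqref{speed2} has a unique solution, which depends smoothly on $\rho$.
\end{lem}

\begin{proof}
Note that $1-(K\rho)_i\geq1-(K\rho)_I>0$. Suppose $v$ solves the homogeneous system, and put $w_i:=\rho_iv_i$. Multiplying the $i$th equation by $w_i$ and summing gives $w\cdot Kw=-\sum_i(1-(K\rho)_i)\rho_iv_i^2\leq0$. So $w=0$ by \eqref{pos}, and the equations then give $v=0$. Thus the system is invertible, and smoothness follows from Cramer's rule.
\end{proof}

\section{Partial differential equation and hydrodynamic limit}\label{pdesec}

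It remains to connect \eqref{flow} with \eqref{pde}. We first do this for integrated densities.

\begin{lem}\label{equiv}
Let $\psi:\R\times\R_+\to\R_+^I$ be any $C^1$ function with $\psi(\cdot,t)\in\mathcal{F}$ for all $t$. Put $\psi^0:=\psi(\cdot,0)$, $\rho:=\partial_u\psi$ and $z_i:=u-it-(K\psi)_i$, and assume that $(K\rho)_I<1$ everywhere. Then \eqref{flow} holds on $\R\times\R_+$ if and only if
\begin{equation}\label{pdepsi}
\partial_t\psi_i=-\veff_i(\rho)\rho_i,\qquad i=1,\dots,I.
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_uz_i=1-(K\rho)_i>0$. If, at some point, $v\in\R^I$ satisfies $\partial_t\psi_j=-v_j\rho_j$ for all $j$, then at that point
\begin{equation}\label{transport}
\partial_tz_i+v_i\partial_uz_i=\left(1-(K\rho)_i\right)v_i+\sum_{j=1}^IK_{ij}\rho_jv_j-i.
\end{equation}

Suppose \eqref{flow} holds, and take $v_i:=-\partial_tz_i/\partial_uz_i$. Each $\bar\psi_i$ is $C^1$, and the chain rule gives $\partial_t\psi_i=-v_i\rho_i$. So \eqref{transport} applies, and its left-hand side is zero. Hence $v$ solves \eqref{speed2}, which proves \eqref{pdepsi}.

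Conversely, suppose \eqref{pdepsi} holds. Taking $v=\veff(\rho)$ in \eqref{transport}, we see that $\partial_t+\veff_i(\rho)\partial_u$ annihilates $z_i$ as well as $\psi_i$. Given $c\in\R$, the equation $z_i(X(t),t)=c$ has a unique solution $X(t)$ for every $t\geq0$, since $\psi(\cdot,t)\in\mathcal{F}$. By the implicit function theorem, $X$ is $C^1$, with derivative $\veff_i(\rho(X(t),t))$. Thus $\psi_i$ is constant along this curve, and
\[\psi_i(X(t),t)=\psi_i^0(X(0))=\psi_i^0(\phi_i^{-1}(c))=\bar\psi_i(c).\]
Every point of $\R\times\R_+$ lies on such a curve, so \eqref{flow} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pdethm}]
For any element of $\Dd$, the denominators in \eqref{cond2} lie in $(0,1]$, so \eqref{cond2} gives $\sup_u(K\rho(u))_I<1$. Its primitive therefore belongs to $\mathcal{F}$ and satisfies the assumptions of Lemma \ref{flowlem}(b). This applies in particular to $\psi^0$.

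By Lemma \ref{flowlem}, $\rho:=\partial_u\psi$ is $C^1$ on $\R^2$. For $t\geq0$, it is non-negative, vanishes for $u\leq0$, and satisfies \eqref{cond1} because $\partial_uz_I>0$. Differentiating \eqref{flow} in $u$ gives
\[\frac{\rho_i}{1-(K\rho)_i}=\frac{d\bar\psi_i}{dz}(z_i).\]
As $z_i(\cdot,t)$ maps onto $\R$, the supremum of this expression over $u$ does not depend on $t$. So \eqref{cond2} is preserved, and $\rho(\cdot,t)\in\Dd$ for all $t\geq0$. Lemma \ref{equiv} gives \eqref{pdepsi}, and differentiating this in $u$ gives \eqref{pde}.

Now let $\tilde\rho$ be any solution in the stated class, and set $\tilde\psi(u,t):=\int_0^{u\vee0}\tilde\rho(y,t)\,dy$. Since $\tilde\rho(0,t)=0$, the function $\tilde\psi$ is $C^1$ on $\R\times\R_+$, and integrating \eqref{pde} shows that it satisfies \eqref{pdepsi}. By the first paragraph, it meets the other assumptions of Lemma \ref{equiv}, and $\tilde\psi(\cdot,0)=\psi^0$. Hence $\tilde\psi$ solves \eqref{flow}, and $\tilde\psi=\psi$ by Lemma \ref{flowlem}(a).
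\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness of $\rho$ are given by Theorem \ref{pdethm}, which also shows that $\psi_i(\cdot,t)$ is the distribution function of $\rho_i(u,t)\,du$. For each fixed $t\geq0$, the statement \eqref{conv} is equivalent to
\begin{equation}\label{cdf}
\sup_{u\leq u_0}\left\|\psi^N(u,t)-\psi(u,t)\right\|\to0\quad\text{in probability, for every }u_0>0.
\end{equation}
Indeed, assume \eqref{conv}. Bounding $\mathbf{1}_{[0,u]}$ above and below by elements of $C_0(\R_+,\R)$ gives convergence at each $u$. This extends from a finite grid to all $u\leq u_0$, because $\psi_i^N(\cdot,t)$ is monotone and $\psi_i(\cdot,t)$ is continuous. Conversely, \eqref{cdf} gives \eqref{conv} for step functions on a bounded interval, and these approximate each $F_i$ uniformly.

By Theorem \ref{bound}, if \eqref{cdf} holds for $t=0$, then it holds for every $t>0$. This completes the proof.
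\end{proof}

\end{document}
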